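\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Tset}{\mathbb{T}}
\newcommand{\Cset}{2^\omega}
\newcommand{\Pset}{\omega^\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\subs}{\subseteq}
\newcommand{\sups}{\supseteq}
\newcommand{\rest}{{\restriction}}
\newcommand{\concat}{{}^\smallfrown}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\si}{$\sigma$\nobreakdash-}
\newcommand{\hm}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
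\newcommand{\UU}{\mathcal U}
\newcommand{\SA}{\sigma(\boldsymbol\Sigma^1_1)}
\newcommand{\smz}{\ensuremath{\boldsymbol{\mathsf{Smz}}}}
\newcommand{\Implies}{\ensuremath{\Rightarrow}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\suc}{succ}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

\begin{document}
\title[Haar-null-additive sets]
{Haar-null-additive sets in abelian groups\\ that are not locally compact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Haar-null-additive subsets of every abelian Polish group that is
not locally compact: provably in ZFC, they are the countable sets. In fact there
is one closed Haar null set $N$ such that $X+N$ is Haar null only when $X$ is
countable. In a Banach space, $N$ can be chosen Aronszajn null and such that every
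Borel set containing uncountably many translates of $N$ contains a translate of
each compact set. We also answer a question of Elekes and Vidny\'anszky on
Aronszajn null sets.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In 1972 Christensen~\cite{Chr} found a way to speak of measure zero in groups that
carry no Haar measure. A set in an abelian Polish group $G$ is \emph{Haar null} if
it lies in a Borel set $H$ such that some Borel probability measure, called a
\emph{witness}, vanishes on all translates of $H$. (This is the version used
in~\cite{EV,HSY}. Christensen allowed $H$ to be universally measurable; we return
to the difference in Section~\ref{sec:rem}.) Haar null sets form a
translation-invariant \si ideal, which is the usual null ideal if $G$ is locally
compact. Call $X\subs G$ \emph{Haar-null-additive} if $X+N$ is Haar null for every
Haar null set $N$.

\subsection*{Additive sets and fractal measures}

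Let $\EE$ be the \si ideal generated by the closed Haar null sets. For a set $X$ in
the Cantor group $\Cset$, three additive properties are known to be metric ones:
\begin{itemize}
\item $X+E$ is null for all $E\in\EE$ exactly when $X$ has strong measure zero
(\smz), i.e., all its Hausdorff measures vanish (Pawlikowski~\cite{Paw});
\item $X+E\in\EE$ for all $E\in\EE$ exactly when $X$ has sharp measure zero, i.e.,
all its upper Hausdorff measures vanish, and these are also the meager-additive
sets (Zindulka~\cite{Z1});
\item $X$ is null-additive exactly when all its packing measures vanish
(Zindulka~\cite{Z3}, building on Shelah~\cite{She}).
\end{itemize}
Extensions to some other locally compact groups are in~\cite{Z2,Z3}. All three
classes have uncountable members under the Continuum Hypothesis. They have none
under the Borel Conjecture, whose consistency is due to Laver~\cite{Lav}.

\subsection*{Beyond local compactness}

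Strong and sharp measure zero have been studied in general Polish groups,
see~\cite{HZ,Z2}, but the results on null sets listed above all rest on Haar
measure. This leaves the problem of describing the Haar-null-additive sets in
groups like $\Zset^\omega$, $\ell_2$ or $C[0,1]$.

The closest result we know of is due to Elekes and Vidny\'anszky~\cite{EV}: if $G$
is not locally compact, then some $\omega_1$ Haar null sets have a union that is
not Haar null. (See~\cite{EP} for the other cardinal invariants.) Their sets have
unbounded Borel complexity, so they are not translates of one set, and the result
does not show that any particular $X$ fails to be additive. We solve the problem
by proving the following.

\begin{thm}\label{main}
Let $G$ be an abelian Polish group that is not locally compact. There is a closed
Haar null set $N\subs G$ such that, for every uncountable $X\subs G$, each
coanalytic superset of $X+N$ contains a translate of every zero-dimensional
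compact subset of $G$. In particular, $X+N$ is not Haar null.
\end{thm}

So the three classes collapse, and no extra axioms are needed. The metric property
that corresponds to them is a uniform form of \smz. Say that $X\subs G$ is
\emph{measurably} \smz{} if there are Borel mappings $z_n:\Pset\to G$ such that
$X\subs\bigcup_nB(z_n(b),2^{-b(n)})$ for every $b\in\Pset$.

\begin{coro}\label{equiv}
Let $G$ be an abelian Polish group that is not locally compact. For $X\subs G$, the
following are equivalent.
\begin{enum}
\item $X$ is countable,
\item $X$ is Haar-null-additive,
\item $X+E\in\EE$ for each $E\in\EE$,
\item $X+E$ is Haar null for each $E\in\EE$,
\item $X$ is measurably \smz.
\end{enum}
\end{coro}

\subsection*{Aronszajn null sets}

A Borel set in a separable Banach space is \emph{Aronszajn null}~\cite{Aro} if, for
every sequence $\seq{v_i}$ of nonzero vectors with dense span, it is a union of
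Borel sets $N_i$ such that $N_i$ is Lebesgue null on each line parallel to $v_i$.
Subsets of such sets are called Aronszajn null too. These sets are Haar null, and
by Cs\"ornyei~\cite{Cso} they coincide with the Gaussian null sets.

Elekes and Vidny\'anszky prove three things in~\cite{EV}: Borel Haar null sets need
not have Haar null hulls in any prescribed Borel class; the ideal has additivity
$\omega_1$; and a coanalytic set with a witness need not be Haar null. They
ask~\cite[Question 5.8]{EV} which of these results hold for Aronszajn null sets.
The next two theorems show that all three do.

\begin{thm}\label{banach}
Every infinite-dimensional separable Banach space contains a closed Aronszajn null
set $N$ such that, for every uncountable set $X$, each coanalytic superset of $X+N$
contains a translate of every compact set.
\end{thm}

\begin{thm}\label{hulls}
Every infinite-dimensional separable Banach space contains
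\begin{enum}
\item for each $1\leq\xi<\omega_1$, a linearly independent Borel set that lies in
no Haar null $\boldsymbol\Pi^0_\xi$ set,
\item a linearly independent coanalytic set that is not Haar null.
\end{enum}
\end{thm}

A linearly independent set meets each line in at most two points. So the sets in
(i) are Aronszajn null, and the set in (ii) is null on every line although it has
no Borel Aronszajn null hull.

\subsection*{The method}

We take from~\cite{Z1} the idea of relating additivity to covers, and our
plan resembles Zindulka's treatment of $\EE$-additive
sets~\cite[Sections 3 and 5]{Z1}. One probes $X$ with closed null sets $E$ that are
built from finite covers and indexed by sequences. One then replaces $X$ with
$\widetilde X=\{x:x+E\subs H\}$, where $H$ is a small set containing $X+E$, and
reads the inclusion as a covering property.

In $\Cset$ each sequence needs its own test set. The new observation is that a
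group which is not locally compact has room for all the tests in a single closed
null set. One Borel set $H$ then yields covers for all sequences at once, so the
covers depend measurably on the sequence. This forces $\widetilde X$ to be
countable.

Several tools are borrowed. The technique of translating compact sets apart is
Solecki's~\cite{Sol1,Sol2}, in the form given to it in~\cite{EV}. The step from
measurable covers to countability follows Laver~\cite{Lav} and uses Louveau's
topology~\cite{Lou}. The covering lemmas descend from Lorentz~\cite{Lor}, whose
theorem was applied to perfect sets by Erd\H os, Kunen and Mauldin~\cite{EKM} and
to arbitrary uncountable sets by Carlson~\cite{Car}.

\medskip

Throughout, $G$ is an abelian Polish group with a complete invariant metric $d$.
Banach spaces are real, separable and metrized by the norm. We write $B(x,r)$ for
the closed ball and $B(A,r)=\bigcup_{x\in A}B(x,r)$. The \si algebra generated by
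analytic sets is denoted by $\SA$. Restricting a witness to a compact set of
positive measure, we may always assume that it has compact support.

\section{Gauges and measurable covers}\label{sec:covers}

In this section we first see that a compact null set imposes only one gauge on
$X$. Then we see what happens if $X$ responds to all gauges in a measurable way.

\subsection*{Gauges}

For a compactly supported Borel probability measure $\kappa$ on $G$ and a Borel set
$S$ let
$$
  \tau_\kappa(S)=\sup_{g\in G}\kappa(S+g).
$$
This set function is monotone, countably subadditive and translation-invariant.

\begin{lem}\label{usc}
If $S$ is compact, then $\lim_{r\to0}\tau_\kappa(B(S,r))=\tau_\kappa(S)$.
\end{lem}
\begin{proof}
Suppose that $r_i\to0$ and $\kappa(B(S,r_i)+g_i)\geq a>0$. Then $g_i$ is within
$r_i$ of the compact set $\supp\kappa-S$, so we may assume that $g_i\to g$. Hence
$\kappa(B(S,r)+g)\geq a$ for all $r>0$, and $\kappa(S+g)\geq a$.
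\end{proof}

A \emph{gauge} is a nondecreasing right-continuous function
$h:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$, and $\hm^h$ is the
associated Hausdorff measure. The following is the easy half of the correspondence
in~\cite{Z1}, written for an arbitrary witness.

\begin{prop}\label{gauge}
If $E\subs G$ is \si compact and $\tau_\kappa(E)=0$, then there is a gauge $h$ such
that $\tau_\kappa(Y+E)=0$ for every \si compact $Y$ with $\hm^h(Y)=0$.
\end{prop}
\begin{proof}
Write $E=\bigcup_iE_i$ with $E_i$ compact. By Lemma~\ref{usc} and diagonalization
there is a gauge $h$ such that, for each $i$, we have
$\tau_\kappa(B(E_i,r))\leq h(r)$ for all sufficiently small $r$. If $\diam U=r$,
then $U+E_i$ lies in a translate of $B(E_i,r)$. Summing over fine covers of $Y$
gives $\tau_\kappa(Y+E_i)\leq\hm^h(Y)$.
\end{proof}

\subsection*{Trees}

For each $n\in\omega$ let $\Lambda_n$ be a nonempty countable discrete set and
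$\UU_n$ an ultrafilter on $\Lambda_n$. Put $\Lambda=\prod_n\Lambda_n$. A
\emph{node} is an element of $\bigcup_n\prod_{i<n}\Lambda_i$. Given a node $s$, an
\emph{$s$-tree} is a set $T$ of nodes extending $s$ such that $s\in T$, $T$ is
closed under initial segments of length at least $\abs s$, and
$$
  \suc_T(u)=\{\lambda:u\concat\lambda\in T\}\in\UU_{\abs u}
  \quad\text{for all $u\in T$}.
$$
Its \emph{body} $[T]=\{b\in\Lambda:b\rest n\in T\text{ for all }n\geq\abs s\}$ is
nonempty. The next lemma is essentially due to Louveau~\cite{Lou}. A proof is
given in the Appendix.

\begin{lem}\label{tree}
Suppose that to each node $s$ there is assigned a finite partition of $\Lambda$
into $\SA$ sets. Then there is an $\emptyset$-tree $T$ such that for each $s\in T$
the set $\{b\in[T]:s\subs b\}$ lies in one cell of the partition assigned to $s$.
\end{lem}

Our first application is Laver's argument with the forcing removed. It is the model
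for the proof of Theorem~\ref{master}.

\begin{prop}\label{msmz}
Every measurably \smz{} set is countable.
\end{prop}
\begin{proof}
There is a $1$-Lipschitz injection of $G$ into a compact metric space $Z$, for
instance $x\mapsto\seq{2^{-j}\min(1,d(x,g_j)):j\in\omega}$ with $\{g_j\}$ dense and
the supremum metric on $\prod_j[0,2^{-j}]$. So we may assume that $X\subs Z$ and
that the mappings $z_n$ take values in $Z$.

Let $\Lambda_n=\omega$ and let $\UU_n$ be nonprincipal. Lemma~\ref{tree} yields a
tree $T$ and points $z_{s\concat j}\in Z$ such that
$d(z_{\abs s}(b),z_{s\concat j})\leq2^{-j}$ whenever $s\concat j\subs b\in[T]$. For
$s\in T$ the set
$$
  Y_s=\bigcap\{B(z_{s\concat j},2^{1-j}):j\in\suc_T(s)\}
$$
has at most one point. If $x$ is in no $Y_s$, we can recursively choose $b\in[T]$
with $d(x,z_{b\rest(n+1)})>2^{1-b(n)}$ for all $n$. Then $x$ is in none of the
balls $B(z_n(b),2^{-b(n)})$, so $x\notin X$.
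\end{proof}

\section{All tests in one set}\label{sec:tests}

In this section $G$ is not locally compact. Fix a dense sequence $\seq{g_j}$ in $G$
and let $G_j=\{g_0,\dots,g_j\}$.

\subsection*{Translating compact sets apart}

No ball of positive radius is totally bounded. So there are numbers $\rho_n>0$ such
that $\rho_{n+1}\leq\rho_n/(n+15)$ and $B(0,\rho_n)$ is not covered by finitely
many balls of radius $7\rho_{n+1}$. For $p\in\Pset$ consider the compact set
$$
  D_p=\bigcap_{n\in\omega}B(G_{p(n)},\rho_{n+1}).
$$
Part (i) of the following lemma is a version of~\cite[Proposition 3.5]{EV}.

\begin{lem}\label{apart}
There is a continuous mapping $t:\Pset\to G$ such that
\begin{enum}
\item if $p\rest(n+1)\neq q\rest(n+1)$, then
$\dist(D_p+t(p),D_q+t(q))\geq\rho_{n+1}$,
\item if $G$ is a Banach space, $p_1,\dots,p_m$ are distinct and
$y_i\in D_{p_i}+t(p_i)$, then $y_1,\dots,y_m$ are linearly independent.
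\end{enum}
\end{lem}
\begin{proof}
List the nonempty finite sequences of natural numbers in type $\omega$, each one
after its proper initial segments. We choose points $w_s$ along this list. For $s$
of length $n+1$ write
$$
  t_s=w_{s\rest1}+\dots+w_{s\rest(n+1)},\qquad M_s=G_{s(n)}+t_s.
$$
We require that $w_s\in B(0,\rho_n)$ and
\begin{equation}\label{sep}
  \dist(M_s,M_{s'})>7\rho_{n+1}\quad\text{for all earlier $s'$ of length $n+1$}.
\end{equation}
This is possible, because the values of $w_s$ violating~\eqref{sep} form a finite
union of balls of radius $7\rho_{n+1}$.

If $G$ is a Banach space, we choose more carefully. Let $L_s$ be the span of all
earlier $w_{s'}$ and of all $G_j$ such that $j$ is an entry of $s$ or of an earlier
sequence. It has finite dimension, so Riesz's lemma yields $w_s$ with
$\norm{w_s}=\rho_n$ and $\dist(w_s,L_s)\geq\rho_n/2$. Since
$M_s-M_{s'}\subs w_s+L_s$ for earlier $s'$, condition~\eqref{sep} holds.

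Let $t(p)=\lim_nt_{p\rest n}$. As $\sum_{i>n}\rho_i\leq2\rho_{n+1}$, the
convergence is uniform and
\begin{equation}\label{near}
  D_p+t(p)\subs B(M_{p\rest(n+1)},3\rho_{n+1}).
\end{equation}
Now (i) follows from~\eqref{sep} and~\eqref{near}.

To prove (ii), suppose that $\sum_i\alpha_iy_i=0$, where we may assume that no
$\alpha_i$ is zero. Take $n$ so large that the sequences $p_i\rest(n+1)$ are
distinct, and let $s=p_j\rest(n+1)$ be the one that comes last in the list.
By~\eqref{near}, $\sum_i\alpha_iy_i$ is within $3\rho_{n+1}\sum_i\abs{\alpha_i}$ of
$\alpha_jw_s+L_s$. Therefore
$$
  \tfrac12\rho_n\min_i\abs{\alpha_i}\leq3\rho_{n+1}\sum_i\abs{\alpha_i}.
$$
This fails for large $n$, because $\rho_{n+1}/\rho_n\to0$.
\end{proof}

\subsection*{The universal test set}

Let $\seq{\OO_n}$ be a sequence of families of open subsets of $G$. In the
applications $\OO_n$ consists of sets that have size at most $2^{-n}$ in a suitable
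sense.

\begin{defn}
A nonempty compact set $K\subs G$ is \emph{$\seq{\OO_n}$-coverable} if for each $n$
and any finitely many infinite sets $Y_1,\dots,Y_m\subs G$ there is $O\in\OO_n$
such that $K\subs Y_i+O$ for all $i\leq m$.
\end{defn}

\begin{thm}\label{master}
Let $C\subs G$ be compact with $0\in C$. There is a closed set $N\subs G$ that is a
disjoint union of compact sets, called \emph{pieces}, such that
\begin{enum}
\item for each $n$, each piece lies in a translate of a member of $\OO_n$,
\item each translate of $C$ meets at most one piece, and if $G$ is a Banach space,
then each line meets at most two pieces,
\item if $K$ is $\seq{\OO_n}$-coverable and $H$ is a coanalytic set containing no
translate of $K$, then $\widetilde X=\{x\in G:x+N\subs H\}$ is countable.
\end{enum}
\end{thm}
\begin{proof}
Let $\Lambda_n$ be the countable set of pairs $\lambda=(Q_\lambda,r_\lambda)$ such
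that $Q_\lambda$ is a finite subset of $\{g_j:j\in\omega\}$,
$r_\lambda\in(0,\rho_{n+1}/4]$ is rational, and $B(Q_\lambda,2r_\lambda)$ lies in a
member of $\OO_n$. Choose injections $j_n:\Lambda_n\to\omega$ with
$Q_\lambda-C\subs B(G_{j_n(\lambda)},\rho_{n+1}/2)$. For $b\in\Lambda$ let
$p_b=\seq{j_n(b(n)):n\in\omega}$ and define
$$
  E_b=\bigcap_{n\in\omega}B(Q_{b(n)},2r_{b(n)}),\qquad
  N=\bigcup_{b\in\Lambda}\bigl(E_b+t(p_b)\bigr).
$$
The pieces are the sets $E_b+t(p_b)$. We have $E_b\subs E_b-C\subs D_{p_b}$, so they
are compact and disjoint, and (i) is clear. If $C+g$ meets $E_b+t(p_b)$, then
$g\in D_{p_b}+t(p_b)$. Thus (ii) follows from Lemma~\ref{apart}.

To see that $N$ is closed, let $y_i\in E_{b_i}+t(p_{b_i})$ converge to $y$. By
Lemma~\ref{apart}(i), each coordinate of $b_i$ is eventually constant. Hence $b_i$
converges to some $b\in\Lambda$. Since $t$ is continuous, $y-t(p_b)$ belongs to
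each of the closed sets $B(Q_{b(n)},2r_{b(n)})$, and so $y\in N$.

It remains to prove (iii). We do it in three steps.

\smallskip
\emph{Measurable covers.}
The set $\{(b,k)\in\Lambda\times K:k+t(p_b)\notin H\}$ is analytic. Its section at
each $b$ is nonempty, because $H$ contains no translate of $K$. By the
Jankov--von Neumann Theorem~\cite[18.1]{Kec} there is a $\SA$-measurable mapping
$k:\Lambda\to K$ with $k(b)+t(p_b)\notin H$ for all $b$. If $x\in\widetilde X$, then
$x+E_b+t(p_b)\subs H$, whence $k(b)-x\notin E_b$. In other words,
\begin{equation}\label{cover}
  \widetilde X\subs\bigcup_{n\in\omega}
  \Bigl(k(b)-\bigl(G\setminus B(Q_{b(n)},2r_{b(n)})\bigr)\Bigr)
  \quad\text{for every $b\in\Lambda$}.
\end{equation}

\smallskip
\emph{Ultrafilters.}
For an infinite set $Y\subs G$ let
$$
  \Lambda_n(Y)=\{\lambda\in\Lambda_n:K\subs Y+B(Q_\lambda,r_\lambda)\}.
$$
We claim that, for fixed $n$, these sets have the finite intersection property.
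Given $Y_1,\dots,Y_m$, take $O\in\OO_n$ with $K\subs Y_i+O$ for all $i$. For each
$i$, the set $K$ is a finite union of compact sets $V$, each of which satisfies
$V-y\subs O$ for some $y\in Y_i$. The union of these finitely many sets $V-y$, over
all $i$, is a compact set $A\subs O$ with $K\subs Y_i+A$ for all $i$. Choose a
rational $r\in(0,\rho_{n+1}/4]$ with $B(A,3r)\subs O$, and a finite set
$Q\subs\{g_j:j\in\omega\}\cap B(A,r)$ with $A\subs B(Q,r)$. Then
$(Q,r)\in\bigcap_i\Lambda_n(Y_i)$, which proves the claim. Let $\UU_n$ be an
ultrafilter on $\Lambda_n$ containing all the sets $\Lambda_n(Y)$.

\smallskip
\emph{Countability.}
For each node $s\concat\lambda$, split $K$ into finitely many Borel sets, each
contained in a ball of radius $r_\lambda$ centered in $K$. Apply Lemma~\ref{tree}
to their preimages under $k$. We get an $\emptyset$-tree $T$ and points
$k_{s\concat\lambda}\in K$ such that
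\begin{equation}\label{read}
  d(k(b),k_{s\concat\lambda})\leq r_\lambda
  \quad\text{whenever $s\concat\lambda\subs b\in[T]$}.
\end{equation}
For $s\in T$ let
$$
  Y_s=\{x\in G:k_{s\concat\lambda}-x\notin B(Q_\lambda,r_\lambda)
  \text{ for all }\lambda\in\suc_T(s)\}.
$$
This set is finite. Otherwise there would be
$\lambda\in\suc_T(s)\cap\Lambda_{\abs s}(Y_s)$, and then
$k_{s\concat\lambda}\in K\subs Y_s+B(Q_\lambda,r_\lambda)$, contrary to the
definition of $Y_s$.

Suppose that $x\notin\bigcup_{s\in T}Y_s$. Then we can recursively choose $b\in[T]$
such that $k_{b\rest(n+1)}-x\in B(Q_{b(n)},r_{b(n)})$ for all $n$.
By~\eqref{read}, $k(b)-x\in B(Q_{b(n)},2r_{b(n)})$ for all $n$, and
so $x\notin\widetilde X$ by~\eqref{cover}. Thus $\widetilde X$ is contained in the
countable set $\bigcup_{s\in T}Y_s$.
\end{proof}

\section{Haar-null-additive sets vs.\ countable sets}\label{sec:haar}

In this section we prove Theorem~\ref{main}, so $G$ is again not locally compact.
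We need a measure for which a Lorentz-type covering lemma holds. The group may have
no nontrivial continuous characters, so we cannot reduce the lemma to the circle.

\subsection*{The witness}

Since $G$ has no isolated points, there are nonempty finite sets
$V_m\subs B(0,2^{-m})$ such that for each $q\geq2$ there are infinitely many $m$
with $\abs{V_m}=q$. Let $v_m,v'_m$ ($m\in\omega$) be independent random points,
with $v_m$ and $v_m'$ uniformly distributed on $V_m$. Put $\zeta_m=v_m-v'_m$. Let
$\kappa_m$ be the distribution of $\zeta_m$ and $\mu$ the distribution of
$\sum_m\zeta_m$. The set $C$ of all possible values of this sum is compact,
contains $0$ and carries $\mu$.

\subsection*{Covering lemma}

We begin with the usual greedy construction of a maximal independent set,
cf.~\cite{KST}.

\begin{lem}\label{split}
Let $\abs{V_m}=q\geq2$. Every zero-dimensional compact set $Z\subs G$ is a union of
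compact sets $R,S$ with $\tau_{\kappa_m}(R)\leq1/q$ and
$\tau_{\kappa_m}(S)\leq1-1/q^2$.
\end{lem}
\begin{proof}
Let $\Delta=V_m-V_m$ and let $W$ be the sum of $Z$ and the countable group generated
by $V_m$. Being a countable union of zero-dimensional compact sets, $W$ is
zero-dimensional by the countable sum theorem. Partition $W$ into relatively clopen
sets $W_i$, $i\in\omega$, whose diameters are less than all distances between
distinct points of $V_m$. Define recursively
$$
  I_i=W_i\setminus\bigcup_{j<i}(I_j+\Delta),\qquad I=\bigcup_{i\in\omega}I_i.
$$
Translations by elements of $\Delta$ are homeomorphisms of $W$. So each $I_i$ is
clopen in $W$, and hence so is $I$. By construction, no two distinct points of $I$
differ by an element of $\Delta$, and $W=I+\Delta$. Put $R=Z\cap I$ and
$S=Z\setminus I$.

Let $y\in G$. For each $v'\in V_m$, the set $y+V_m-v'$ has at most one point in
$R$. Hence $\Pr(y+\zeta_m\in R)\leq1/q$. Also $y+\Delta\nsubseteq S$: either
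$y\notin S$, or else $y+\Delta$ meets $I$. Since $\zeta_m$ takes each value in
$\Delta$ with probability at least $1/q^2$, we get
$\Pr(y+\zeta_m\in S)\leq1-1/q^2$.
\end{proof}

In the next proof we split different parts of a compact set at widely separated
scales. This makes them behave like independent random choices.

\begin{lem}\label{lorentz}
For each $\eta>0$ there is $M$ with the following property. If $F\subs G$ has $M$
points and $K\subs G$ is a nonempty zero-dimensional compact set, then there is an
open set $O$ with $K\subs F+O$ and $\tau_\mu(O)<\eta$.
\end{lem}
\begin{proof}
Choose $q\geq2$ with $2/q<\eta/2$, put $\theta=1-1/(2q^2)$, and choose $M\geq2$
with $\theta^M<\eta/2$. The set $K-F$ is compact and zero-dimensional. Partition it
into compact sets $Z_1,\dots,Z_L$ whose diameters are less than all distances
between distinct points of $F$. Let $r_0>0$ be such that any two of the sets $Z_l$
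are more than $2r_0$ apart.

For $l=1,\dots,L$ choose in turn
\begin{enumerate}
\item[(a)] $m_l$, larger than the indices chosen before, with $\abs{V_{m_l}}=q$ and
$2^{1-m_l}\leq r_{l-1}/2$,
\item[(b)] sets $R_l,S_l$ given by Lemma~\ref{split} for $Z_l$ and $m_l$,
\item[(c)] $r_l\in(0,r_{l-1}/2]$ with $\tau_{\kappa_{m_l}}(B(R_l,r_l))\leq2/q$ and
$\tau_{\kappa_{m_l}}(B(S_l,r_l))\leq\theta$.
\end{enumerate}
The last choice is possible by Lemma~\ref{usc}. Fix $x_0\in F$ and define compact
sets
$$
  R=\bigcup_lR_l,\quad S=\bigcup_lS_l,\quad U=\{k\in K:k-F\subs S\},\quad
  A=R\cup(U-x_0).
$$
Each point of $K\setminus U$ is in $F+R$, so $K\subs F+A$. By Lemma~\ref{usc} it is
enough to show that $\tau_\mu(R)\leq2/q$ and $\tau_\mu(U)\leq\theta^M$, for then
a small open neighborhood of $A$ can serve as $O$.

Fix $g\in G$ and condition on all $\zeta_m$ with $m\notin\{m_1,\dots,m_L\}$. Let
$y_0$ be the sum of $g$ and these $\zeta_m$, and let $y_l=y_{l-1}+\zeta_{m_l}$. Then
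$y_L=g+\sum_m\zeta_m$, and by (a) and (c)
\begin{equation}\label{drift}
  d(y_l,y_L)\leq r_l,\qquad 0\leq l\leq L.
\end{equation}

The ball $B(y_0,r_0)$ meets at most one of the sets $Z_l$. If it meets none, then
$y_L\notin R$. If it meets $Z_l$, then $y_L\in R$ implies $y_l\in B(R_l,r_l)$
by~\eqref{drift}, and this has probability at most $2/q$ by (c).

If $B(y_0,r_0)$ misses $U$, then $y_L\notin U$. Otherwise fix
$k\in U\cap B(y_0,r_0)$ and, for $x\in F$, define $l(x)$ by $k-x\in Z_{l(x)}$. The
bound on the diameters of the sets $Z_l$ makes these $M$ indices distinct. If
$y_L\in U$, then $y_L-x$ is a point of $S$ within $2r_0$ of $k-x$, so it is in
$S_{l(x)}$. By~\eqref{drift}, all of the events
$$
  y_{l(x)}-x\in B(S_{l(x)},r_{l(x)}),\qquad x\in F,
$$
then occur. The event with index $l$ is determined by
$\zeta_{m_1},\dots,\zeta_{m_l}$. By (c), its conditional probability given
$\zeta_{m_1},\dots,\zeta_{m_{l-1}}$ is at most $\theta$. Therefore
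$\Pr(y_L\in U)\leq\theta^M$.

Both estimates hold for every $g$ and all values of the conditioned variables, and
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{master} to the set $C$ above and the families
$$
  \OO_n=\{O\subs G:O\text{ is open and }\tau_\mu(O)\leq2^{-n}\}.
$$
By (i), $\tau_\mu$ vanishes on each piece. By (ii), each translate of $C$ meets at
most one piece. Hence $\tau_\mu(N)=0$, so $N$ is Haar null.

Let $K$ be a nonempty zero-dimensional compact set. Given $n$ and infinite sets
$Y_1,\dots,Y_m$, Lemma~\ref{lorentz} yields open sets $O_i$ with $K\subs Y_i+O_i$
and $\tau_\mu(O_i)<2^{-n}/m$. Their union is in $\OO_n$. Thus $K$ is
$\seq{\OO_n}$-coverable. If $X$ is uncountable and $H\sups X+N$ is coanalytic, then
by (iii) $H$ contains a translate of $K$.

Finally, let $\nu$ be any Borel probability measure on $G$. There is a countable
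base consisting of open balls with $\nu$-null boundaries. The complement of the
union of these boundaries is zero-dimensional and has measure one, so it contains a
compact set $K$ with $\nu(K)>0$. Every Borel set $H\sups X+N$ contains a translate
of $K$. So $\nu$ is not a witness for $H$, and $X+N$ is not Haar null.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{equiv}]
Both ideals are translation-invariant \si ideals, so (i) implies (ii) and (iii).
Each of these implies (iv), and (iv)\Implies(i) holds by Theorem~\ref{main}.
For (i)\Implies(v) use constant mappings $z_n$, and (v)\Implies(i) is
Proposition~\ref{msmz}.
\end{proof}

\section{Banach spaces}\label{sec:banach}

In this section $G$ is an infinite-dimensional Banach space. Lebesgue measure on
$\Rset$ and on $\Tset=\Rset/\Zset$ is denoted by $\mathcal L$.

\subsection*{Translates}

Here we can use Lorentz's lemma on the circle. We recall its probabilistic proof.

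\begin{lem}\label{circle}
For each $\eta>0$ there is $M$ such that for each $F\subs\Tset$ with $M$ points
there is an open set $J\subs\Tset$ with $F+J=\Tset$ and $\mathcal L(J)<\eta$.
\end{lem}
\begin{proof}
Choose $a\in(0,1)$ and $M\geq2$ with $a+(1-a)^M<\eta$. Partition $\Tset$ into
finitely many arcs shorter than all distances between distinct points of $F$.
Select the arcs independently, each with probability $a$. Let $R$ be the union of
the selected arcs and $U=\Tset\setminus(F+R)$. The expectation of
$\mathcal L(R)+\mathcal L(U)$ is $a+(1-a)^M$, so this sum is less than $\eta$ for
some selection. Fix $x_0\in F$ and let $J$ be an open superset of $R\cup(U-x_0)$ of
measure less than $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{banach}]
Fix a nonzero functional $\ell_0\in G^*$. Let $\OO_n$ consist of the open sets $O$
such that
$$
  \mathcal L\{\alpha\in[0,1]:y+\alpha v\in O\}\leq2^{-n}
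  \quad\text{whenever $y\in G$, $\ell_0(v)=1$ and $\norm v\leq n$}.
$$
Apply Theorem~\ref{master} with $C=\{0\}$. By (i), each piece is null on every line
that is not parallel to the kernel of $\ell_0$. By (ii), the same is true of $N$.
Every sequence with dense span has a term outside the kernel, so $N$ is Aronszajn
null.

By (iii), it remains to show that every nonempty compact set is
$\seq{\OO_n}$-coverable. Let $n$ and infinite sets $Y_1,\dots,Y_m$ be given. Take
$M$ from Lemma~\ref{circle} for $\eta=2^{-n-1}/m$ and choose $F_i\subs Y_i$ with
$M$ points. For $x\neq0$, the set $\{\ell\in G^*:\ell(x)\in\Zset\}$ is nowhere
dense. Hence there is $\ell\in G^*$ with $\norm{\ell-2\ell_0}<1/(n+1)$ such that the
homomorphism $\chi:G\to\Tset$, $\chi(x)=\ell(x)+\Zset$, is one-to-one on each
$F_i$. Let $J_i$ be the set given by Lemma~\ref{circle} for $\chi(F_i)$, and put
$J=\bigcup_iJ_i$ and $O=\chi^{-1}(J)$. Then $F_i+O=G$ for all $i$.

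If $\ell_0(v)=1$ and $\norm v\leq n$, then $\ell(v)\geq1$. So for every $y$
$$
  \mathcal L\{\alpha\in[0,1]:\chi(y+\alpha v)\in J\}
  \leq\frac{\lceil\ell(v)\rceil}{\ell(v)}\,\mathcal L(J)
  \leq2\mathcal L(J)\leq2^{-n}.
$$
Thus $O\in\OO_n$, as required.
\end{proof}

\begin{coro}\label{aron}
Let $X\subs G$. Then $X+N$ is Aronszajn null for every Aronszajn null set $N$ if
and only if $X$ is countable. In particular, the ideal of Aronszajn null sets has
additivity $\omega_1$.
\end{coro}

\subsection*{Hulls}

To prove Theorem~\ref{hulls} we repeat the argument of~\cite[Section 4]{EV}, with
Lemma~\ref{apart}(ii) as the only new ingredient. Let $\mathcal P_c$ be the standard
Borel space of compactly supported Borel probability measures on $G$. Let
$(\Gamma,\Gamma')$ be either of the pairs of classes (Borel,
$\boldsymbol\Pi^0_\xi$) and (coanalytic, Borel).

\begin{thm}[{\cite[Theorem 3.1]{EV}}]\label{thick}
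There is a partial function $f:\mathcal P_c\times\Cset\to G$ with graph in $\Gamma$
such that for each $\nu\in\mathcal P_c$
\begin{enum}
\item $f(\nu,z)\in\supp\nu$ whenever it is defined,
\item if $S\subs\Cset\times G$ is in $\Gamma'$ and contains the graph of
$f(\nu,\cdot)$, then $\nu(S_z)>0$ for some $z\in\Cset$.
\end{enum}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{hulls}]
Fix a Borel injection $c:\mathcal P_c\to\Cset$. Let $i_n(\nu)$ be the least $i$
such that $\nu(B(G_i,\rho_{n+1}))=1$, and define $p(\nu,z)\in\Pset$ by
$$
  p(\nu,z)(n)=4i_n(\nu)+2c(\nu)(n)+z(n).
$$
The mapping $p$ is Borel, one-to-one and continuous in $z$, and
$\supp\nu\subs D_{p(\nu,z)}$. By Lemma~\ref{apart}(i), the Borel mapping
$\Psi(\nu,z,y)=y+t(p(\nu,z))$ is one-to-one on the Borel set
$\{(\nu,z,y):y\in D_{p(\nu,z)}\}$. So it is a Borel isomorphism of this set onto a
Borel set~\cite[15.2]{Kec}, and the image $L$ of the graph of $f$ is in $\Gamma$.
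The points of $L$ come from distinct sets $D_p+t(p)$. Hence $L$ is linearly
independent by Lemma~\ref{apart}(ii).

Suppose that $L\subs H\in\Gamma'$ and let $\nu\in\mathcal P_c$. The set
$S=\{(z,y):\Psi(\nu,z,y)\in H\}$ is a continuous preimage of $H$, so it is in
$\Gamma'$, and it contains the graph of $f(\nu,\cdot)$. Its sections $S_z$ are
translates of $H$. By Theorem~\ref{thick}(ii), $\nu$ is not a witness for $H$.
Therefore $H$ is not Haar null.
\end{proof}

\section{Remarks}\label{sec:rem}

\subsection*{Erd\H os--Kunen--Mauldin Theorem}

By~\cite{EKM}, for each nonempty perfect set $P\subs\Rset$ there is a closed null
set $N$ with $P+N=\Rset$. In Theorems~\ref{main} and~\ref{banach}, one set $N$
makes $P+N$ large for all perfect sets $P$ at once. This can happen only without
local compactness.

\begin{coro}
An uncountable abelian Polish group is locally compact if and only if for each
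closed Haar null set $N$ there is an uncountable set $X$ such that $X+N$ is Haar
null.
\end{coro}
\begin{proof}
One direction is Theorem~\ref{main}. If the group is locally compact, then $N$ is
\si compact. Take a witness $\kappa$ for $N$ and the gauge $h$ of
Proposition~\ref{gauge}, and let $X$ be a Cantor set with $\hm^h(X)=0$.
\end{proof}

\subsection*{Haar meager sets}

Following Darji~\cite{Dar}, a set is \emph{Haar meager} if it lies in a Borel set
$H$ for which there are a nonempty compact metric space $Z$ and a continuous
mapping $f:Z\to G$ such that $f^{-1}(H+g)$ is meager for all $g\in G$.

\begin{coro}
Let $G$ be an abelian Polish group that is not locally compact. Suppose that $G$ is
a Banach space or is totally disconnected. Then $X+M$ is Haar meager for every Haar
meager set $M$ if and only if $X$ is countable.
\end{coro}
\begin{proof}
Haar meager sets form a translation-invariant \si ideal~\cite{Dar}, which settles
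the case of countable $X$. Let $X$ be uncountable and take $N$ from
Theorem~\ref{banach} or Theorem~\ref{main}, respectively. Each translate of $N$
meets the support of a witness in a closed null set, which is nowhere dense in that
support. So $N$ is Haar meager. Compact subsets of a totally disconnected group are
zero-dimensional. Thus in both cases each Borel set $H\sups X+N$ contains a
translate of every set $f(Z)$ as above, and $X+N$ is not Haar meager.
\end{proof}

We have not been able to remove the extra assumption. The obstacle is that
Lemma~\ref{lorentz} applies only to zero-dimensional sets.

\begin{question}
Are the Haar-meager-additive sets countable in every abelian Polish group that is
not locally compact?
\end{question}

\subsection*{Universally measurable hulls}

If the set $H$ in the definition of a Haar null set is only required to be
universally measurable, one gets a larger ideal. Banakh~\cite{Ban} proved that in
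$\Zset^\omega$ its additivity equals that of Lebesgue measure. So it is consistent
that all sets of size $\omega_1$ are additive for this ideal. In particular, ZFC
does not prove Theorem~\ref{main} with ``universally measurable'' in place of
``coanalytic''.

\subsection*{Nonabelian groups}

In a general Polish group a witness has to vanish on all two-sided translates.
Lemma~\ref{split} would then have to deal with all conjugates of $V_m$ at once,
and our proof does not do that.

\begin{question}
Is there a Polish group that is not locally compact and has an uncountable
Haar-null-additive subset?
\end{question}

\section{Appendix: Trees that branch in ultrafilters}

In this appendix we prove Lemma~\ref{tree}. The intersection of finitely many
$s$-trees is clearly an $s$-tree. We also need diagonal intersections. Suppose that
a $u$-tree $T_u$ is given for each node $u\sups s$. Then
$$
  T=\{u\sups s:u\in T_v\text{ whenever }s\subs v\subs u\}
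$$
is an $s$-tree, and each $b\in[T]$ belongs to $[T_{b\rest n}]$ for all
$n\geq\abs s$.

The bodies of $s$-trees, where $s$ ranges over all nodes, form a base of a topology
on $\Lambda$ that refines the product topology. We call it the \emph{tree
topology}. Say that $D\subs\Lambda$ is \emph{decided} if for every node $s$ there is
an $s$-tree whose body is contained in $D$ or disjoint from $D$.

\begin{lem}\label{decided}
Every set with the Baire property in the tree topology is decided.
\end{lem}
\begin{proof}
All topological notions in this proof refer to the tree topology. Let $D$ be open.
Call a node $u$ \emph{good} if some $u$-tree has its body in $D$. If
$\{\lambda:u\concat\lambda\text{ is good}\}\in\UU_{\abs u}$, then $u$ is good, as
one sees by joining the trees. So if $s$ is not good, there is an $s$-tree with no
good nodes. Its body misses $D$, because all sufficiently long initial segments of
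a point of $D$ are good. Thus open sets are decided.

Let $D$ be nowhere dense. The complement of its closure is open and meets every
body. So for each $u$ there is a $u$-tree whose body misses $D$.

Let $D$ be meager, say the union of an increasing sequence $\seq{D_n}$ of nowhere
dense sets. For each $u$ choose a $u$-tree $T_u$ whose body misses $D_{\abs u}$.
For every $s$, the diagonal intersection of the trees $T_u$, $u\sups s$, is an
$s$-tree whose body misses $D$.

A set with the Baire property differs from an open set by a meager set. It remains
to intersect the two corresponding $s$-trees.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tree}]
In any topological space, the sets with the Baire property form a \si algebra closed
under the Souslin operation~\cite[29.14]{Kec}. Hence all $\SA$ sets have the Baire
property in the tree topology, and are decided by Lemma~\ref{decided}. Fix a node
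$s$ and intersect $s$-trees that decide the finitely many cells of the partition
assigned to $s$. We get an $s$-tree $T_s$. Its body is nonempty, so it lies in one
of the cells. The diagonal intersection of all the trees $T_s$ is the required
$\emptyset$-tree.
\end{proof}

\end{document}
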